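\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf On the boundary between possible and\\[2mm] impossible warp bubbles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A warp bubble is to follow a given path with velocity $v(t)$ while the clock in its cabin runs at a given rate $N(t)$. In the limit of a bubble small compared with the journey, with arbitrary internal geometry, we show that this can be done without exotic matter if and only if $N^2+v^2\le1$. The null energy condition alone forces the inequality. Conversely, when it holds, smooth bubbles with a flat, freely falling cabin can be formed, flown and dissolved in an arbitrarily thin medium, obeying all the classical energy conditions. When it fails we obtain a sharp lower bound on the negative null energy, which becomes infinite at the speed of light.
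\end{abstract}

\section{Introduction}

After reviewing the objections to Alcubierre's warp drive \cite{Alc}, Van Den Broeck \cite{VdB} judged superluminal bubbles to be improbable. He left subluminal ones open, and asked whether something like them could exist with no negative energy at all.

There has since been progress on both sides. Superluminal travel and time advance, in several precise senses, require a violation of the null energy condition (NEC) \cite{Olum,VBL,GW}. Localized bubbles with unit lapse and flat slices violate it at any speed \cite{SSV}; see \cite{BBV} for a critical survey. On the other hand, there are positive energy shells which move uniformly \cite{BM,Fuchs}, and accelerating thin shells have recently been constructed \cite{Le,Shells}. These results do not say exactly which journeys need exotic matter.

We will see that the answer depends on the rate $N=d\tau/dt$ of the passengers' clock as well as on their velocity $v$. Exotic matter can be avoided precisely when
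\begin{equation}
N^2+v^2\le 1. \label{main}
\end{equation}
Necessity is proved without symmetry, stationarity, a generic condition, or any restriction on the strength of the field inside the bubble. Sufficiency holds for every smooth path and clock rate. Alcubierre's choice $N=1$ lies on the wrong side of (\ref{main}) for all $v\neq0$.

Section 2 describes the spacetimes and states the main theorem. In section 3 we derive an inequality for the light emitted by a passenger. Section 4 uses it to prove (\ref{main}) and to find the cost of violating it. The positive energy bubbles are constructed in section 5, and section 6 is a summary.

\section{Warp spacetimes and flight plans}

We set $G=c=1$ and $G_{ab}=8\pi T_{ab}$. All metrics are smooth. The Minkowski metric on ${\mathbb R}^4$ is $\eta$, and norms of tensors refer to their components.

A {\sl flight plan} is a smooth path $x_s(t)\in{\mathbb R}^3$ together with a smooth function $N(t)>0$. The flight lasts from $t=0$ to $t=T$. Write $v=dx_s/dt$ and $r_s=|x-x_s(t)|$, and call $c(t)=(t,x_s(t))$ the worldline.

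To speak of the velocity of a bubble one needs nearly flat surroundings. We therefore let the bubble become small compared with the journey. As the energy conditions are scale invariant, one may equally keep the bubble fixed and enlarge the journey. A sequence of metrics $g_j$ on ${\mathbb R}^4$ {\sl attains} the plan if:
\begin{itemize}
\item[(A)] the slices of constant $t$ are spacelike Cauchy surfaces for each $g_j$;
\item[(B)] $g_j\to\eta$ in $C^1$ on compact sets disjoint from the worldline;
\item[(C)] $c([0,T])$ is $g_j$-timelike, and its proper time between any $t_0$ and $t_1$ tends to $\int_{t_0}^{t_1}N\,dt$;
\item[(D)] for $t\in[0,T]$, every neighbourhood of $c(t)$ contains an event off the worldline which is in the $g_j$-causal future of $c(t)$ for all large $j$.
\end{itemize}
Condition (D) says that the passengers can promptly send a signal out in some direction. This ties the coordinate $t$ in the cabin to the time outside. Nothing else is assumed about the lapse, shift or spatial metric in the bubble, which may have mass and may radiate. For example, Alcubierre's metrics
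\[
-dt^2+|dx-f(jr_s)\,v\,dt|^2,
\]
with $0\le f\le1$ compactly supported and $f=1$ near $0$, attain every path with $N=1$. Superluminal paths are included, since a signal can leave through the rear.

\begin{theorem}\label{T1}
For a flight plan the following are equivalent.
\begin{itemize}
\item[(i)] It is attained by metrics obeying the NEC.
\item[(ii)] $N^2+v^2\le1$ throughout the flight.
\item[(iii)] It is attained by metrics obeying the null, weak, dominant and strong energy conditions everywhere, in which $c([0,T])$ is a geodesic with an exactly flat neighbourhood. Outside a compact region of spacetime, each of them equals a static, asymptotically flat metric, whose mass tends to zero with $j$.
\end{itemize}
\end{theorem}

Clearly (iii) implies (i). The other two implications are proved in sections 4 and 5.

To measure violations of the NEC we associate to a timelike curve the number
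\begin{equation}
Q=\sup\ 4\pi\int_0^{\lambda_1}\lambda\,\max(0,-T_{ab}k^ak^b)\,d\lambda . \label{Q}
\end{equation}
The supremum is over future directed achronal null geodesic segments which start on the curve at affine parameter $\lambda=0$ and have tangent $k$. It is independent of the normalization of $\lambda$, and it is unchanged when the metric is multiplied by a constant. The NEC gives $Q=0$.

\section{Light rays on a warp background}

Penrose, Sorkin and Woolgar \cite{PSW} and Olum \cite{Olum} drew their conclusions from the focusing of a fastest light ray. We take the fastest ray in every direction and integrate over directions. The tools are the area comparison for light cones (see \cite{CCM}) and a Gauss map argument on a contact set, familiar from the Willmore inequality and the Alexandrov--Bakelman--Pucci method.

Let $g$ satisfy (A). Let $c(\tau)$, $\tau_0\le\tau\le\tau_1$, be a timelike curve parametrized by proper time, lying before the slice $\Sigma=\{t=t_*\}$. The sets $S_\tau=J^+(c(\tau))\cap\Sigma\subset{\mathbb R}^3$ are compact and shrink as $\tau$ grows. For a unit vector $n$, define the retarded time
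\[
u(\tau,n)=t_*-\max_{x\in S_\tau}n\cdot x .
\]
A point where the maximum is attained is a {\sl leading point} for $n$. Put $\Delta\tau=\tau_1-\tau_0$ and $\Delta u(n)=u(\tau_1,n)-u(\tau_0,n)$. In this section and the next, $C$ denotes universal constants and $\delta$ is smaller than a universal constant.

\begin{lemma}\label{L}
Let $D\subset S^2$ be compact. Suppose that $S_{\tau_0}$ lies in a ball of radius $L$, and that $|g-\eta|+L|\pa g|\le\delta$ at the leading points for all $n\in D$ and all $\tau$. Then every bounded measurable $\phi\ge0$ on $D$ with $\phi\,\Delta u\le\Delta\tau$ satisfies
\begin{equation}
\Big(\frac1{4\pi}\int_D\phi^2\,d\Omega\Big)^{1/2}\le(1+C\delta)\,e^Q+C\delta\,\sup\phi . \label{key}
\end{equation}
\end{lemma}

Thus, under the NEC, the blueshift of the first light to arrive has root mean square at most one, up to errors of order $\delta$.

\medskip
\pf Fix $\tau$ and put $p=c(\tau)$. Label the light rays from $p$ by their direction $\vartheta\in S^2$ in the rest frame of $\dot c$, with $g(k,\dot c)=-1$. Each ray meets $\Sigma$ at a point $X(\vartheta)$, which is smooth in $\vartheta$. There the covector $g(k,\cdot)$ restricts to $\Sigma$ as $\omega\,\nu\cdot dx$, with $\omega>0$ and $\nu$ a Euclidean unit vector. The Gauss lemma gives $\nu\cdot dX=0$.

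{\sl Leading rays.} Let $x$ be a leading point for $n\in D$, and let $P\subset\Sigma$ be the plane through $x$ perpendicular to $n$. Since $I^+(p)$ is open, it does not meet $P$. Hence $x=X(\vartheta)$ for some $\vartheta$, and every such ray is achronal up to $x$. A small displacement of $x$ in a direction $\xi$ with $\nu\cdot\xi<0$ leads into $I^+(p)$, so it must have $n\cdot\xi\le0$. Therefore
\begin{equation}
\nu(\vartheta)=n\quad\mbox{for every ray from $p$ to $x$.} \label{normal}
\end{equation}

Achronality excludes points conjugate to $p$ before $x$. The point $x$ is not conjugate either. Indeed, no timelike curve joins $p$ to $P$, so the index form for variations from $p$ to $P$ is semidefinite on transverse fields \cite[ch.~10]{ON}. A transverse Jacobi field vanishing at both ends annuls this form, and so belongs to its kernel. The natural boundary condition at $P$ then makes its derivative vanish at $x$, and the field is zero. In particular, $X$ is an immersion near $\vartheta$.

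{\sl Focusing.} Let $r^2d\Omega_\vartheta$ be the cross section of the beam along such a ray, and let $\sigma$ be its shear. Then $r(0)=0$, $r'(0)=1$, and the Raychaudhuri equation reads
\begin{equation}
r''=-\big(4\pi T_{ab}k^ak^b+\tfrac12\sigma_{ab}\sigma^{ab}\big)\,r . \label{ray}
\end{equation}
Put $q=4\pi\max(0,-T_{ab}k^ak^b)$ and $Y=1+\int_0^\lambda qr$. Then $r'\le Y$. As $Y$ is nondecreasing, $r\le\lambda Y$, so $Y'\le\lambda qY$. It follows that $r'\le e^Q$.

The function $n\cdot X$ has a maximum at $\vartheta$. The Euclidean second fundamental form $I\!I_{ij}=-\nu\cdot\pa_i\pa_jX$ is therefore nonnegative there. Call its Euclidean trace $H$. The null second fundamental form of the wave front is
\[
\omega\,I\!I_{ij}-k_a\Gamma^a_{bc}\,\pa_iX^b\pa_jX^c ,
\]
and its trace with respect to $g$ is $2r'/r$. At $x$ we have $|k_a|\le C\omega$ and $|\Gamma|\le C\delta/L$. Using $I\!I\ge0$ to compare the two traces, we find
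\begin{equation}
0\le\frac H2\le\frac{(1+C\delta)e^Q}{\omega r}+\frac{C\delta}L . \label{H}
\end{equation}

{\sl Integration over directions.} Let ${\cal C}$ be the compact set of $\vartheta$ such that $\nu(\vartheta)\in D$ and $X(\vartheta)$ is a leading point for $\nu(\vartheta)$. By (\ref{normal}), $\nu$ maps ${\cal C}$ onto $D$. Also $X$ is injective on ${\cal C}$, by (\ref{normal}) and the fact that $X$ and $\nu$ determine the ray. The set $X({\cal C})$ lies on the boundary of the convex hull of $S_\tau$. The Euclidean area element $dA$ of the front therefore satisfies
\begin{equation}
\int_{\cal C}dA\le4\pi L^2,\qquad \int_{\cal C}\frac{dA}{r^2}\le4\pi(1+C\delta), \label{areas}
\end{equation}
the second because $dA\le(1+C\delta)r^2d\Omega_\vartheta$. The Jacobian of $\nu$ with respect to $dA$ is the product of the principal curvatures. On ${\cal C}$ it lies between $0$ and $H^2/4$.

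{\sl Integration along the worldline.} Vary a leading ray smoothly so that it starts at $c(\tau+\epsilon)$ and ends at $x(\epsilon)\in\Sigma$. The product of $k$ with the variation field is constant along the ray, so $\omega\,n\cdot x'(0)=-1$. Hence
\[
u(\tau+\epsilon,n)\le u(\tau,n)+\epsilon/\omega+O(\epsilon^2)
\]
for both signs of $\epsilon$. Thus $\pa_\tau u=1/\omega$, for each leading ray, wherever the derivative exists. It exists almost everywhere, as $u$ is monotone in $\tau$ and continuous in $n$. We may therefore regard $\omega$ as a function of $(\tau,n)$, and monotonicity gives $\int d\tau/\omega\le\Delta u$.

Let $\Lambda=\sqrt3\sup\phi$. The area formula, (\ref{H}), (\ref{areas}) and the triangle inequality in $L^2$ give, for almost every $\tau$,
\[
\int_D\min(\omega,\Lambda)^2d\Omega\le\int_{\cal C}\min(\omega,\Lambda)^2\frac{H^2}4\,dA
\le4\pi\big[(1+C\delta)e^Q+C\delta\Lambda\big]^2 .
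\]
The expression $3\phi^2-2\phi^3/\omega$ is at most $\Lambda^2$. It is also at most $\omega^2$, by the inequality of arithmetic and geometric means. Its average over $\tau$ is at least $3\phi^2-2\phi^3\Delta u/\Delta\tau\ge\phi^2$. Averaging the last display over $\tau$ proves (\ref{key}). \qed

\section{Clocks running too fast}

Cabrera Palmer and Marolf \cite{CM} showed that in static, spherically symmetric geometries obeying the weak energy condition, a static clock cannot run faster than one at infinity. Bobrick and Martire \cite{BM} found the same for spherical warp shells, and suggested that Alcubierre's fast clock may be a reason for his negative energy. The following theorem confirms this in general. The case $Q=0$ is the implication from (i) to (ii) in Theorem \ref{T1}.

\begin{theorem}\label{T2}
Let $g_j$ attain a flight plan, and let $Q_j$ be the number (\ref{Q}) for $g_j$ and $c([0,T])$. If $Q=\liminf Q_j$ is finite, then throughout the flight
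\begin{equation}
N^2\le e^{2Q}(1-v^2). \label{bound}
\end{equation}
In particular, if the speed ever reaches $1$, then $Q_j\to\infty$.
\end{theorem}

\pf Pass to a subsequence with $Q_j\to Q$. Fix $t_0\in[0,T)$ and a compact set $D$ of directions with $n\cdot v(t_0)<1$. Put $\bar u(t,n)=t-n\cdot x_s(t)$. Choose $t_*\in(t_0,T)$ and $\kappa>0$ so that $\pa_t\bar u\ge\kappa$ on $[t_0,t_*]\times D$, and let $t_0<t_1<t_*$. Write $u_j(t,n)$ for the retarded time of $c(t)$ in $g_j$.

For large $j$, causal curves have coordinate speed at most $2$ in a fixed shell of thickness $3T$ surrounding the whole flight. So the sets $S_\tau$ lie in a fixed ball, and the $u_j$ are uniformly Lipschitz in $n$. We claim that $u_j(t,\cdot)\to\bar u(t,\cdot)$ uniformly on $D$, for $t=t_0$ and $t=t_1$. It is enough to prove pointwise convergence. Let $\rho>0$ be small.

On a causal curve from $c(t)$ to $(t_*,x)$, let $t'$ be the last time at which $r_s\le\rho$. After that time the speed is at most $1+o(1)$, by (B). Hence
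\[
t_*-n\cdot x\ge\bar u(t',n)-\rho-o(1)\ge\bar u(t,n)-\rho-o(1).
\]
For the opposite bound, take an event within $\rho$ of $c(t)$ as in (D). Move it slightly into its Minkowski future, so that the straight line from it with velocity $(1-\rho)n$ misses the worldline. This is possible because the bad starting events form a two-parameter set. The resulting path to $\Sigma$ is $g_j$-timelike for large $j$, so $u_j(t,n)\le\bar u(t,n)+O(\rho)$. The claim follows.

If $x$ is a leading point for $n\in D$ and $t\in[t_0,t_1]$, then
\[
n\cdot(x-x_s(t_*))\ge\bar u(t_*,n)-u_j(t_1,n)\ge\kappa(t_*-t_1)-o(1).
\]
The leading points thus stay in a compact set off the worldline, and Lemma \ref{L} applies with $\delta\to0$. Take $\phi=\Delta\tau_j/\Delta u_j$. Letting first $j\to\infty$ and then $t_1\to t_0$, we obtain at $t_0$
\[
\frac1{4\pi}\int_D\frac{N^2\,d\Omega}{(1-n\cdot v)^2}\le e^{2Q}.
\]
Now let $D$ exhaust $\{n\cdot v<1\}$. The left side tends to $N^2/(1-v^2)$ if $|v|<1$, and to infinity if $|v|\ge1$. The case $t_0=T$ follows by continuity. \qed

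The lemma also constrains a single bubble of finite size, with arbitrary time dependence inside. We state this in its rest frame.

\begin{corollary}
Let $g$ satisfy (A), with $|g-\eta|+|x||\pa g|\le\delta$ for $|x|\ge R$. A traveller who is at $|x|=R$ at the times $0$ and $T$ ages in between by
\[
\Delta\tau\le(1+C\delta)\,e^Q\,(T+\pi R).
\]
\end{corollary}

\pf Take $t_*=T+10(T+R)$ and $D=S^2$. Signals from the first event reach no farther than $L=R+(1+C\delta)t_*$. A signal from the last event can go round the sphere $|x|=R$ and then outwards along $n$. It reaches $n\cdot x\ge R-\pi R+(1-C\delta)(t_*-T)$. So $\Delta u\le(1+C\delta)(T+\pi R)$, and all leading points have $|x|\ge T+R\ge L/C$. Apply (\ref{key}) with the constant $\phi=\Delta\tau/\sup\Delta u$, and absorb the last term on the left. \qed

Pfenning and Ford \cite{PF} found an enormous total negative energy for Alcubierre's bubble, and Van Den Broeck \cite{Pocket} showed that a change of geometry removes most of it. The quantity $Q$ has a floor that no geometry can lower. Call a metric satisfying (A) a {\sl steady bubble} if its components depend only on $x-vt$ for a constant $v$, the line $r_s=0$ is timelike, signals from that line reach arbitrarily large $r_s$, and $|g-\eta|+r_s|\pa g|\to0$ as $r_s\to\infty$. Its size and mass are unrestricted.

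\begin{corollary}
Every steady bubble with $|v|\ge1$ has $Q=\infty$. For given $|v|<1$ and $N\ge\sqrt{1-v^2}$, the infimum over steady bubbles is
\begin{equation}
\inf Q=\ln\frac N{\sqrt{1-v^2}} . \label{sharp}
\end{equation}
\end{corollary}

For $N=1$ this is the logarithm of the Lorentz factor.

\medskip
\pf The metrics with components $g_{ab}(jt,jx)$ are homothetic to $g$. They have the same $Q$ and satisfy (A)--(C). For (D), choose velocities $b_1,b_2$ with $|b_i|\le\frac12$ and with $b_1-v$, $b_2-v$ linearly independent. Choose $R$ so that speeds below $\frac34$ are timelike where $r_s\ge R$. From an event of $J^+(c(0))$ with large enough $r_s$, one of the two straight lines of velocity $b_i$ stays in $r_s\ge2R$. For any $\epsilon>0$ and large $j$, the segment from that event to $j\epsilon(1,b_i)$ is then timelike. This gives (D), and Theorem \ref{T2} gives the lower bounds.

Let $b\ge0$ be the right side of (\ref{sharp}), and let $\varrho$ be the distance from the worldline in its Minkowski rest frame. Take
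\[
g=\Theta^2\eta,\qquad \Theta=\exp\big[b\,\psi(\ell^{-1}\ln\varrho)\big],
\]
where $\psi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. This steady bubble has a flat cabin, a flat exterior and clock rate $N$. The rays from its center are radial and free of shear. Up to constant factors, which do not affect $Q$, they have $\lambda=\int_0^\varrho\Theta^2$ and $r=\Theta\varrho$.

Put $\gamma=-d\ln\Theta/d\ln\varrho$, so that $0\le\gamma=O(1/\ell)$. Then $r'=(1-\gamma)/\Theta$. From $d(\Theta^2\varrho)=(1-2\gamma)d\lambda$ we get $\lambda/r\le\Theta/(1-2\max\gamma)$. By (\ref{ray}),
\[
Q=\int\frac\lambda r\max(0,r'')\,d\lambda\le\frac{\int\gamma\,d\ln\varrho+\int|d\gamma|}{1-2\max\gamma}=b+O(1/\ell).
\]
Letting $\ell\to\infty$ proves (\ref{sharp}). \qed

\section{Energy moving locally slower than light}

The chief objection in \cite{VdB} was that energy in the bubble wall moves tachyonically. The dominant energy condition (DEC) excludes this. Fuchs et al.\ \cite{Fuchs} reported a numerical shell obeying it at constant velocity. Le \cite{Le} accelerated thin shells by emitting radiation, with passengers who need a force to follow the shell. Accelerating thin shells with geodesic passengers are the subject of \cite{Shells}. The bubbles below are smooth, realize an arbitrary prescribed path and clock rate, and leave no exhaust or wake. They push against an ambient medium, which may be as thin as one likes.

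Let ${\cal P}$ be the set of symmetric tensors $G$, given in an orthonormal frame, such that $G(X,Y)>0$ and $(G-\frac12\eta\,{\rm tr}\,G)(X,X)>0$ for all nonzero future causal $X,Y$. It is an open convex cone. An Einstein tensor in its closure obeys the dominant and strong conditions, and hence the weak and null ones. The dust tensor ${\sf D}={\rm diag}(1,0,0,0)$ lies in ${\cal P}$, and Maxwell stress tensors lie in the closure.

\begin{theorem}\label{T3}
Let $c(s)$ be a smooth embedded timelike curve in a spacetime $(M,g_0)$, parametrized by proper time. Suppose that the Einstein tensor $G_0$ of $g_0$ lies in ${\cal P}$ along a compact segment $c(I)$, and let $a(s)>1$ be smooth. Then $g_0$ can be changed, on a compact subset of any neighbourhood of $c(I)$, into a smooth metric $g$ such that
\begin{itemize}
\item[(1)] all four energy conditions hold on that subset;
\item[(2)] $g$ is flat near $c(I)$, and $c(I)$ is a geodesic with $d\tau=ds/a$;
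\item[(3)] $g(X,X)\ge g_0(X,X)$ for every vector $X$.
\end{itemize}
\end{theorem}

By (3), spacelike Cauchy surfaces of $g_0$ remain such for $g$. The theorem applies, for example, to every timelike curve in a dust filled Friedmann universe.

The wall is modelled on the Majumdar--Papapetrou metrics \cite{MP}, whose charged dust bodies can have arbitrarily large redshift \cite{BW}:
\[
h[U]=-U^{-2}ds^2+U^2|dy|^2 .
\]
For any positive function $U(y)$ their Einstein tensor, in the static orthonormal frame, is
\begin{equation}
G=-2U^{-3}\,\Delta U\;{\sf D}+{\sf M}. \label{MP}
\end{equation}
Here $\nabla$ and $\Delta$ are the Euclidean operators in $y$, and ${\sf M}$ is a Maxwell tensor. With $E=U^{-2}\nabla U$, its components are ${\sf M}_{00}=|E|^2$, ${\sf M}_{0i}=0$ and ${\sf M}_{ij}=|E|^2\delta_{ij}-2E_iE_j$. We will make $U$ fall off so slowly that the dust term dominates every error caused by the motion. Hiding gluing errors under a large positive curvature is an idea familiar from scalar curvature surgery \cite{GL}.

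\medskip
\pf Enlarge $I$ slightly to a compact interval $J$ on which the hypotheses still hold. Use Fermi coordinates $(s,y)$ on a thin closed tube around $c(J)$, contained in the given neighbourhood, on which $G_0\in{\cal P}$. There will be two small lengths $\eps\le\rho\le1$. Constants $C$ may depend on the data, but not on $\eps$ or $\rho$. A dot denotes $\pa_s$.

{\sl The metric.} The cabin will carry the metric
\[
g_1=-a^{-2}ds^2+|d(ay)|^2 .
\]
It is flat, with inertial coordinates $\int ds/a$ and $ay$, and $y=0$ is a geodesic with $d\tau=ds/a$. The tensors $e_0=g_0-h[1]$ and $e_1=g_1-h[a]$ are smooth and vanish at $y=0$. For a shape function $0\le f(s,y)\le1$, set
\begin{equation}
g=h[U]+(1-f)\,e_0+f\,e_1,\qquad U=1+(a-1)f . \label{metric}
\end{equation}
If the tube is thin enough, this is Lorentzian for all values of $f$. It equals $g_1$ where $f=1$ and $g_0$ where $f=0$. Moreover $g-g_0=h[U]-h[1]+f(e_1-e_0)$, and $h[U]-h[1]\ge f(ds^2+|dy|^2)/C$. So (3) holds in a thin enough tube.

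{\sl Its curvature.} Use the frame obtained by orthonormalizing $\pa_s,\pa_{y^i}$. By the chain rule,
\[
G=G^{(f)}+A^{\mu\nu}\pa_\mu\pa_\nu f+B^{\mu\nu}\pa_\mu f\,\pa_\nu f+Z^\mu\pa_\mu f ,
\]
with tensor coefficients that are smooth in $(f,s,y)$. The term $G^{(f)}$ is the Einstein tensor for constant $f$. It equals $G_0$ at $f=0$ and vanishes at $f=1$, so $G^{(f)}=(1-f)G_0+O(f(1-f))$.

The coefficients $A$ and $B$ involve only the right side of (\ref{metric}) and its derivatives with respect to $f$. At $y=0$ they therefore agree with those of $h[U]$ for constant $a$, and their spatial parts are given by (\ref{MP}). Provided $|\dot f|\le C$, we conclude that
\begin{gather}
G=2(a-1)U^{-3}(-\Delta f)\,{\sf D}+(1-f)\,G_0+{\sf M}+{\sf E}, \label{G}\\
|{\sf E}|\le C\Big[|y|\big(|\nabla^2f|+|\nabla f|^2\big)+|\nabla f|+|\nabla\dot f|+|\dot f|+|\ddot f|+f(1-f)\Big], \label{E}
\end{gather}
where $\nabla^2$ is the Hessian.

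{\sl The shape function.} Define a smooth radial function of $\xi\in{\mathbb R}^3$, with $r=|\xi|$, by
\[
F=F_0\int_{\max(r,1)}^\infty\zeta^{-3/2}e^{-1/(\zeta-1)}\,d\zeta ,
\]
where $F_0$ is chosen so that $F=1$ for $r\le1$. It is comparable to $(1+r)^{-1/2}$, and for $r>1$
\[
-\Delta F=|F'|\Big(\frac1{2r}+\frac1{(r-1)^2}\Big).
\]
We have $F''=\Delta F-2F'/r$. Also $1-F\le r^2|F'|$, because $r^2|F'|$ increases, and $F\le Cr|F'|$ for $r\ge2$. These facts give, everywhere,
\begin{equation}
|\nabla^2F|+\frac{|\nabla F|}{1+r}+\frac{F(1-F)}{(1+r)^2}\le-C\Delta F,\qquad(1+r)|\nabla F|\le CF . \label{F}
\end{equation}

Choose smooth functions $z(s)\in{\mathbb R}^3$ and $\beta(s)\in[0,1]$, with $|z|\le2$, as follows. Near $I$, $z=0$ and $\beta=1$. Near the ends of $J$, $\beta=0$. Wherever $\beta\ne1$, $|z|=2$. Let $\chi(y)\in[0,1]$ be a smooth cutoff, equal to $1$ for $|y|\le\rho/2$ and supported in $|y|<\rho$. Set
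\begin{equation}
f=\beta^4\chi\,w,\qquad w=\tfrac12\big[F(y/\eps+z)+F(y/\eps-z)\big]. \label{f}
\end{equation}
For $s$ near $I$ we have $f=1$ on $|y|\le\eps$, which proves (2). The cabin is the intersection of two balls. After the flight they move apart, so that the cabin fills with matter from its edge, and only then is the bubble switched off. It is formed in the reverse order.

{\sl The inner region $|y|\le\rho/2$.} Put $\mu=-\Delta w\ge0$. The two terms of $w$ are comparable, and $\eps(1+|y/\eps\pm z|)\le4\rho$. Thus (\ref{F}) gives
\begin{equation}
\begin{gathered}
|\nabla^2w|+|\nabla w|^2\le C\mu,\qquad w(1-w)\le C\rho^2\mu,\\
|\nabla w|+|\nabla\dot w|+|\dot w|+|\ddot w|\le C\rho\mu,\qquad|\dot w|\le Cw .
\end{gathered} \label{w}
\end{equation}
In particular $|\dot f|\le C$. Where $|z|<2$ we have $f=w$ locally, and (\ref{E}) gives $|{\sf E}|\le C\rho\mu$.

Where $|z|=2$ we have $1-f\ge1-w\ge\frac12(1-F|_{r=2})>0$, and hence $w\le C\rho^2\mu$. The terms of (\ref{E}) in which $\beta$ is not differentiated are then at most $C\rho\beta^4\mu$. The others are at most $C(\beta^3|\nabla w|+\beta^2w)$. The geometric mean of the two bounds on $|\nabla w|$ in (\ref{w}) is $C\rho^{1/2}\mu^{3/4}$, and $w\le\sqrt w\le C\rho\mu^{1/2}$. So these terms are at most
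\[
C\sqrt\rho\,\big[(\beta^4\mu)^{3/4}+(\beta^4\mu)^{1/2}\big]\le C\sqrt\rho\,(\beta^4\mu+1).
\]
Since $-\Delta f=\beta^4\mu$, we have in both cases
\begin{equation}
|{\sf E}|\le C\sqrt\rho\,\big[(-\Delta f)+(1-f)\big]. \label{small}
\end{equation}

The convex combinations of ${\sf D}$ with the values of $G_0$ on the tube form a compact subset of the open cone ${\cal P}$. The factor $(a-1)U^{-3}$ has a positive lower bound. By (\ref{small}) we can therefore fix $\rho$ so small that $G-{\sf M}$ in (\ref{G}) lies in the closure of ${\cal P}$, for every $\eps\le\rho$. Then so does $G$.

{\sl The outer region $\rho/2\le|y|\le\rho$.} With $\rho$ fixed, $f$ and its first two derivatives are $O(\sqrt\eps)$ here. Thus $G\to G_0$ uniformly, and $G\in{\cal P}$ for small $\eps$. This proves (1). \qed

It remains to show that (ii) implies (iii) in Theorem \ref{T1}. As ambient metric take $h[U_j]$, in the coordinates $(t,x)$, with
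\[
U_j=1+m_j(1+|x|^2)^{-1/2},\qquad 0<m_j\le1/j .
\]
This cloud is static and asymptotically flat, has mass $m_j$, and satisfies (A). Since $\Delta U_j<0$, its Einstein tensor lies in ${\cal P}$ everywhere, by (\ref{MP}).

Because $0<N\le\sqrt{1-v^2}$, we can take $m_j$ so small that $c([0,T])$ is timelike, with $ds/dt>(1-1/j)N$. For $j\ge2$, apply Theorem \ref{T3} within distance $1/j$ of $c([0,T])$, with
\[
a=\frac{ds/dt}{(1-1/j)N}.
\]
Then (A) follows from (3), (B) from $m_j\to0$, and (C) from (2).

For (D), note that $a$ is bounded independently of $j$. We may also choose $\rho$ so that $|e_0|+|e_1|\le1/j$ in the modified region. By (\ref{metric}) there is then a fixed open cone of directions around the tangent of $c$ which is $g_j$-timelike in a fixed neighbourhood of $c(t)$, for all large $j$. A short straight segment in one of these directions leaves the worldline. This completes the proof of Theorem \ref{T1}.

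\section{Summary}

A small warp bubble can do without exotic matter exactly when $N^2+v^2\le1$. Several features of Alcubierre's spacetime survive with positive energy: the flat cabin, free fall along any subluminal path, and a disturbance confined to a compact region. This answers the question raised in \cite{VdB}. The absence of time dilation does not survive. It costs a weighted negative null energy $Q$ of at least the logarithm of the Lorentz factor, and this bound is optimal. For a steady bubble at or above the speed of light $Q$ is infinite, whatever the shape of the wall. We have not shown that this divergence takes the form of the naked singularity suspected in \cite{VdB}.

The construction has limitations. It needs some ambient matter, since under the DEC matter cannot appear in a vacuum \cite[sec.~4.3]{HE}. The passengers are test bodies. The cabin is small compared with the other scales of the problem, so that enlarging it by a rescaling also lengthens the journey. Finally, the stress tensor is obtained from the metric. Whether a specific matter model can produce such a bubble, and do so stably, remains open.

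\end{document}
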